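\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{{\cal Z}}
\begin{document}

\title{FINITE SIZE CORRECTION FOR RANDOMLY INTERACTING POLYMERS -- THE EXACT DIVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two randomly interacting directed polymers on a hierarchical lattice, we determine the leading finite size correction to the $n$th moment of the partition function, with $n$ real. Its amplitude has been reported to diverge at the critical moment $n_c$ with an exponent $r\approx0.71$. We prove that the divergence is a simple pole, $r=1$, located at a second threshold $n_*<n_c$. Between the thresholds the correction exponent varies continuously, and the amplitude vanishes as $n\to n_c$. Beyond $n_c$ the free energy has an essential singularity. For weak Gaussian disorder the thresholds merge, and the amplitude of the integer moments grows as $|\ln(1-n/n_c)|^{d-1}$, where $d$ is the effective dimension. The initial slope of this growth reproduces the reported exponent.
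\end{abstract}

\maketitle

Replica calculations rely on the dependence of the moments $\overline{Z^n}$ on their order $n$. Directed polymers on hierarchical lattices are among the few systems in which this dependence can be followed as the size grows \cite{cdmk}. For two polymers with a random contact interaction, Bhattacharjee and Mukherji \cite{bm} found numerically that the finite size amplitude of the $n$th moment grows as $(n_c-n)^{-r}$ below a critical moment $n_c$. Their exponent was insensitive to temperature but changed with the lattice. For branching number four it was $0.71\pm0.02$, which they regarded as an upper estimate. They conjectured that a degeneracy of renormalization group eigenvalues is responsible. They left open the theory of $r$, the behaviour at $n_c$, and the scaling above $n_c$. We know of no later solution; see Ref.~\cite{rev} for reviews. Work on the same recursion \cite{lac} and on its bond version \cite{dhv,mg} has concentrated on the quenched transition.

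In this paper we settle these questions, without numerical computation. A degeneracy does cause the divergence, but it occurs {\it strictly before} $n_c$ and gives a {\it simple pole}. If the disorder is made weak first, the pole is replaced by a power of a logarithm. Neither regime has a fractional power law divergence.

The model is that of Ref.~\cite{bm}. At each generation every bond is replaced by $b>2$ parallel branches of two bonds, and the effective dimension is $d=\log_2(2b)$. A polymer of generation $\mu$ has length $L_\mu=2^\mu$ and $S_\mu=b^{L_\mu-1}$ configurations. A contact between the two polymers carries a weight $y>0$, drawn independently for each longitudinal position. The reduced partition function $X_\mu=Z_\mu/S_\mu^2$ obeys
\begin{equation}
X_{\mu+1}=AX_\mu X_\mu'+q,\qquad X_0=1,\qquad A=y/b,\qquad q=1-1/b. \label{rec}
\end{equation}
Primes denote independent copies, and the factors in such products are independent. The disorder average is written $\E$ or with an overbar. We allow any distribution with all positive moments finite such that
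\begin{equation}
1<\overline y<y_1\equiv\frac{b^2}{4(b-1)},\qquad {\rm Prob}(y>y_1)>0. \label{hyp}
\end{equation}
Here $\overline y>1$ is automatic for a random energy of zero mean, and $\overline y<y_1$ puts the first moment in its high temperature phase. Without the last condition there is no critical moment. Gaussian disorder means $\overline{y^n}=e^{\delta n^2}$, with $\delta=\ln\overline y$.

We shall see that $X_\mu$ has a limit $X$. For real $n$ put
\[
\Z_\mu(n)=\E X_\mu^n,\quad \Z(n)=\E X^n,\quad D_\mu(n)=\Z(n)-\Z_\mu(n),\quad a(n)=\E A^n,
\]
and
\begin{equation}
\lambda(n)=2a(n)\Z(n)=2\E(AX)^n,\qquad \lambda_1=\lambda(1).
\end{equation}
At positive integers, $\lambda(n)$ gives the eigenvalues of Ref.~\cite{bm}. Let $n_c=\sup\{n:\Z(n)<\infty\}$, and let $n_*$ be the largest solution in $[1,n_c]$ of
\begin{equation}
\lambda(n_*)=\lambda_1 .
\end{equation}
We write $\simeq$ when a ratio tends to one, and $\asymp$ when it stays between two positive constants. If $D_\mu(n)\simeq C(n)L_\mu^{-\psi(n)}$, the amplitude for $\Z_\mu^{1/n}$, which is the one studied in Ref.~\cite{bm}, is $B(n)=n^{-1}\Z(n)^{1/n-1}C(n)$. Our results are the following.

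(I) {\it The critical moment.} One has $1\le n_*<n_c<\infty$. The moment $\Z(n_c)$ is finite, and for some $\kappa>0$
\begin{equation}
1-\lambda(n)\simeq\kappa\sqrt{n_c-n},\qquad n\to n_c- . \label{sqrt}
\end{equation}

(II) {\it The divergence.} For $1\le n<n_c$, $n\ne n_*$, one has $D_\mu(n)\simeq C(n)L_\mu^{-\psi(n)}$ with $0<C(n)<\infty$ and
\begin{equation}
\psi(n)=\begin{cases}-\log_2\lambda_1,& n<n_*,\\ -\log_2\lambda(n),& n>n_*.\end{cases} \label{psi}
\end{equation}
Suppose $n_*>1$, or equivalently $\lambda'(1)<0$. Then, as $\mu\to\infty$ and $n\to n_*$ in any manner,
\begin{equation}
D_\mu(n)\simeq c_*\,\frac{\lambda_1^\mu-\lambda(n)^\mu}{\lambda_1-\lambda(n)}, \label{cross1}
\end{equation}
with $c_*>0$ given by Eq.~(\ref{cstar}). In particular
\begin{equation}
C(n)\simeq\frac{c_*}{\lambda'(n_*)\,|n-n_*|}. \label{pole}
\end{equation}
Thus $r=1$ on both sides of $n_*$, whatever the lattice and the distribution. At $n_*$ itself the correction is proportional to $L_\mu^{-\psi(1)}\ln L_\mu$.

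(III) {\it The neighbourhood of $n_c$.} As $\mu\to\infty$ and $n\to n_c$, with $n\le n_c$,
\begin{equation}
D_\mu(n)\simeq 2\Z(n_c)\,\frac{\lambda(n)^\mu}{\sum_{j=0}^{\mu-1}\lambda(n)^j}. \label{cross2}
\end{equation}
Hence the amplitude {\it vanishes}, $C(n)\simeq2\kappa\Z(n_c)\sqrt{n_c-n}$. At $n_c$ the relative correction is universal: $D_\mu/\Z\simeq2/\log_2L_\mu$. For fixed $\zeta<4\pi^2/\kappa^2$,
\begin{equation}
\lim_{\mu\to\infty}\mu\left[1-\frac{\Z_\mu(n_c+\zeta/\mu^2)}{\Z(n_c)}\right]=2\phi\cot\phi,\qquad \phi^2=\frac{\kappa^2\zeta}{4}. \label{window}
\end{equation}
The free energy ${\sf f}(n)=\lim_\mu(nL_\mu)^{-1}\ln\Z_\mu(n)$ satisfies
\begin{equation}
{\sf f}(n)\asymp\exp\left(-\frac{2\pi\ln2}{\kappa\sqrt{n-n_c}}\right),\qquad n\to n_c+ . \label{ess}
\end{equation}

(IV) {\it Weak Gaussian disorder.} The condition $n_*>1$ holds whenever $\delta\le\ln y_1/\log_2b$. As $\delta\to0$, the product $n_c\delta$ has a limit $t_b\in[\ln y_1,\ln b]$, and $n_c-n_*=O(1/|\ln\delta|)$. For all small $\delta$ and all integers $1\le n\le n_c-2$,
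\begin{equation}
\frac{B(n)}{B(1)}\asymp\left[1+\ln\frac{n_c}{n_c-n}\right]^{d-1}, \label{polylog}
\end{equation}
with constants depending on $b$ only. For a fixed positive integer $n$,
\begin{equation}
\frac{B(n)}{B(1)}=1+\frac{2b+1}{b^2-2}\,(n-1)\,\delta+O(\delta^2). \label{slope}
\end{equation}

We now prove these statements in order. The letter $K$ denotes constants that may change from line to line.

{\it Thermodynamic limit:} Place independent copies of $A$ on an infinite binary tree. Let $X_\mu(z)$ be the result of applying Eq.~(\ref{rec}) to the top $\mu$ levels with initial value $z$, so that $X_\mu=X_\mu(1)$. The sequence $X_\mu(0)$ increases to a limit $X\ge q$, which satisfies $X=AX'X''+q$. Its mean $m$ is the smaller root of $a(1)x^2-x+q$. By Eq.~(\ref{hyp}) and $b>2$, this polynomial has two real roots and is positive and decreasing at $x=1$. Hence $m>1$ and $\lambda_1=1-(1-\overline y/y_1)^{1/2}<1$.

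The variable $X$ is affine in each of the $2^\mu$ independent copies of itself that enter at level $\mu$. Its conditional mean given the top $\mu$ levels is therefore $X_\mu(m)$, which tends to $X$ by martingale convergence. Since $X_\mu(0)\le X_\mu\le X_\mu(m)$, also $X_\mu\to X$ almost surely. Jensen's inequality and Fatou's lemma give
\begin{equation}
\Z_\mu(n)\le\Z(n),\qquad \Z_\mu(n)\to\Z(n)\le\infty\qquad(n\ge1). \label{conv}
\end{equation}
From $(x+q)^n\le2^{n-1}(x^n+q^n)$, the moments $\E X_\mu(0)^n$ stay bounded if $4^na(n)q^n<1$. This holds at $n=1$ and hence slightly above, so $n_c>1$.

{\it Exact linearization:} Let $T_0,T_1,\dots$ be independent, with $T_j$ distributed as $AX$ or as $AX_j$ with probability $1/2$ each. Put
\begin{equation}
\ell_j(n)=2\E T_j^n=\lambda(n)-a(n)D_j(n),\qquad P_\mu(n)=\prod_{j<\mu}\ell_j(n).
\end{equation}
Take $n\ge1$ with $\Z(n)<\infty$. Then $\lambda/2\le\ell_j\le\lambda$ and $\ell_j\to\lambda$. Let $f$ be continuously differentiable on $[q,\infty)$, with $|f'(x)|\le Kx^{n-1}$. Adding and subtracting $\E f(AXX_j'+q)$ gives
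\[
\E f(X)-\E f(X_{j+1})=2\left[\E f(T_jX+q)-\E f(T_jX_j+q)\right].
\]
Iterating down to $X_0=1$,
\begin{equation}
\E f(X)-\E f(X_\mu)=2^\mu\,\E\left[f(U_\mu(X))-f(U_\mu(1))\right], \label{lin}
\end{equation}
where $U_0(x)=x$, $U_{j+1}(x)=T_jU_j(x)+q$, and $X$ is independent of the $T_j$. Nothing has been neglected here.

The map $U_\mu$ is affine, with slope $T_0\cdots T_{\mu-1}$ and nonnegative intercept. For $f=x^n$, convexity shows that the right side of Eq.~(\ref{lin}) can only decrease if we replace $X$ by $m$ and then drop the intercept. Thus
\begin{equation}
D_\mu(n)\ge(m^n-1)P_\mu(n), \label{low}
\end{equation}
with equality for $n=1$.

Next write the difference in Eq.~(\ref{lin}) as an integral of $f'$, and absorb the slope into the measure. Let the independent variables $\hat T_j$ have the laws of $T_j$ reweighted by $T_j/\E T_j$, so that $\E\hat T_j^s=\ell_j(1+s)/\ell_j(1)$. Then
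\begin{equation}
\E f(X)-\E f(X_\mu)=P_\mu(1)\,\E\left[(X-1)f'(W_\mu)\right], \label{spine}
\end{equation}
\begin{equation}
W_\mu=q\sum_{k=0}^{\mu-1}\hat T_{\mu-1}\cdots\hat T_{\mu-k}+\hat T_{\mu-1}\cdots\hat T_0\,W_0. \label{W}
\end{equation}
Here $W_0$ is uniform between $1$ and $X$, and the empty product is one. This passage to a random affine recursion is a standard device for multiplicative cascades \cite{gl}.

Let $\gamma(n)=\max(\lambda_1,\lambda(n))$. Bound $W_\mu^{n-1}$ by $(\mu+1)^{n-1}$ times the sum of the $(n-1)$th powers of its $\mu+1$ terms. Since
\[
P_\mu(1)\,\E(\hat T_{\mu-1}\cdots\hat T_{\mu-k})^{n-1}\le\lambda_1^{\mu-k}\lambda(n)^k,
\]
we obtain
\begin{equation}
P_\mu(1)\,\E\left[|X-1|W_\mu^{n-1}\right]\le\E(1+X)^n\;(\mu+1)^n\gamma(n)^\mu. \label{up}
\end{equation}

{\it The critical moment:} If $\lambda(n)>1$ for some $n\in[1,n_c)$, Eq.~(\ref{low}) would make $D_\mu(n)$ unbounded, which is impossible. The function $\lambda$ is strictly convex and $\lambda_1<1$, so in fact $\lambda<1$ on $[1,n_c)$.

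If $n_c$ were infinite, this would force $AX\le1$. Then $A$ and $X$ would be bounded, and their essential suprema would satisfy $X_{\max}=A_{\max}X_{\max}^2+q$. That requires $4qA_{\max}\le1$, or $y\le y_1$, contrary to Eq.~(\ref{hyp}). So $n_c<\infty$. By Fatou's lemma $\Z(n_c)\le1/[2a(n_c)]$, and $\lambda$ is therefore continuous on $[1,n_c]$.

Define
\begin{equation}
g_n(x)=x^n-(x-q)^n,\qquad R(n)=\E g_n(X),\qquad \Delta(n)=1-4a(n)R(n).
\end{equation}
For complex $n$ with ${\rm Re}\,n\ge1$ we have $|g_n(x)|\le|n|\,x^{{\rm Re}\,n-1}$. Hence $R$ and $\Delta$ are analytic for $1<{\rm Re}\,n<n_c+1$, a strip that extends {\it past} $n_c$. The fixed point equation gives
\begin{equation}
\Z=a\Z^2+R,\qquad 1-\lambda(n)=\sqrt{\Delta(n)}\qquad(1\le n\le n_c). \label{quad}
\end{equation}
The Laplace transform of a positive measure is singular at its abscissa of convergence \cite{widder}. Applied to the law of $\ln X$, this shows that $\lambda$ cannot be continued analytically through $n_c$. So $\Delta$ has a zero of odd order there. In particular $\lambda(n_c)=1$, and $n_*<n_c$. Convexity gives
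\[
1-\lambda(n)\ge(1-\lambda_1)\,\frac{n_c-n}{n_c-1},
\]
so the order of the zero is at most two. It is therefore one, which proves (I) with $\kappa^2=-\Delta'(n_c)$.

{\it The pole:} Equation (\ref{rec}) gives, for $1\le n<n_c+1$,
\begin{equation}
\Z_{\mu+1}=a\Z_\mu^2+R-J_\mu,\qquad J_\mu(n)=\E g_n(X)-\E g_n(X_{\mu+1}). \label{Zrec}
\end{equation}
Put $n'=\max(1,n-1)$. Then $0\le g_n'(x)\le Kx^{n'-1}$, and Eqs.~(\ref{spine}) and (\ref{up}) give, uniformly in $n$,
\begin{equation}
|J_\mu(n)|\le K(\mu+1)^{n'}\gamma(n')^\mu. \label{J}
\end{equation}
For $n\le n_c$, subtracting Eq.~(\ref{Zrec}) from Eq.~(\ref{quad}) yields
\begin{equation}
D_{\mu+1}=\ell_\mu D_\mu+J_\mu,\qquad D_\mu=P_\mu\Big(D_0+\sum_{j<\mu}\frac{J_j}{P_{j+1}}\Big). \label{Drec}
\end{equation}
By Eqs.~(\ref{spine}) and (\ref{up}), $D_\mu(n)$ decays exponentially, uniformly on compact subsets of $[1,n_c)$. Hence $P_\mu(n)/\lambda(n)^\mu$ converges to a positive limit, with the same uniformity. For $n=1$ this gives $D_\mu(1)=(m-1)P_\mu(1)\simeq C(1)\lambda_1^\mu$ with $C(1)>0$.

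For $n_*<n<n_c$, strict convexity gives $\gamma(n')<\lambda(n)$. The series in Eq.~(\ref{Drec}) then converges, so $D_\mu/\lambda(n)^\mu$ has a finite limit. The limit is positive by Eq.~(\ref{low}). This is the second line of Eq.~(\ref{psi}).

Now let $n_*>1$. The $\hat T_j$ converge in law to $\hat T$, the variable $AX$ reweighted by $AX/\E(AX)$. For $0<s<n_*-1$ we have $\E\hat T_j^s\to\lambda(1+s)/\lambda_1<1$. The $s$th moments of the terms of Eq.~(\ref{W}) therefore decay exponentially in the number of factors, uniformly in $\mu$, also under the weight $|X-1|$. It follows that the $s$th moment of $W_\mu$ is bounded, and that the sum may be truncated with a uniformly small error. The truncated sum is independent of $X$ and converges in law. So, for continuous $F$ with $|F(x)|\le Kx^{s'}$ and $s'<n_*-1$,
\begin{equation}
\E[(X-1)F(W_\mu)]\to(m-1)\,\E F(W),\qquad W=q(1+\hat T+\hat T\hat T'+\cdots). \label{Wlim}
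\end{equation}
The convergence is uniform for jointly continuous families $F_n$ that obey a common bound of this kind, with $n$ in a compact set.

Taking $f=x^n$ in Eq.~(\ref{spine}) now gives the first line of Eq.~(\ref{psi}), together with a formula for the amplitude:
\begin{equation}
B(n)=B(1)\,\Z(n)^{1/n-1}\,\E W^{n-1},\qquad n<n_*. \label{amp}
\end{equation}
The variable $W$ solves $W=\hat TW+q$ in law. The definition of $n_*$ reads $\E\hat T^{n_*-1}=1$, so $n_*-1$ is the Kesten exponent of this equation \cite{kesten}.

Taking instead $f=g_n$, we find $J_j(n)/\lambda_1^j\to c_*$ as $j\to\infty$ and $n\to n_*$, where
\begin{equation}
c_*=n_*\lambda_1C(1)\,\E\left[W^{n_*-1}-(W-q)^{n_*-1}\right]\in(0,\infty). \label{cstar}
\end{equation}
For large $j$, the $j$th term of $D_\mu$ in Eq.~(\ref{Drec}) is thus $[c_*+o(1)]\lambda_1^j\lambda(n)^{\mu-1-j}$. As $\mu\to\infty$ and $\lambda(n)\to\lambda_1$, the term $P_\mu D_0$ and any fixed number of initial terms are negligible against the sum. Summing over $j$ gives Eq.~(\ref{cross1}). Letting $\mu\to\infty$ first gives Eq.~(\ref{pole}), since $\lambda'(n_*)>0$ by strict convexity. This proves (II).

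The range $n_*<n<n_c$ can contain integers. For Gaussian disorder with $b=9$ and $\overline y=243/128$, one finds $\lambda_1=1/2$, $m=4q/3$ and $R(2)=5q^2/3$. Then $\Delta(2)=1-15\overline y^{\,2}/64$ lies in $(0,1/4)$. The second moment is finite, but $\lambda(2)>\lambda_1$. So the correction exponent need not be the same for all finite integer moments, as it was in the cases examined in Ref.~\cite{bm}.

{\it Scaling near $n_c$:} By Eq.~(\ref{J}), there are $K_0$ and $\tau<1$ such that $|aJ_j|\le K_0\tau^j$ for all $n$ in a two-sided neighbourhood of $n_c$.

First let $j\to\infty$ and $n\to n_c$ jointly, with $n\le n_c$. By Eq.~(\ref{conv}) and Fatou's lemma, $D_j(n)\to0$, so $\ell_j(n)\to1$. As in the analysis of tree heights in Ref.~\cite{fo}, we pass to the reciprocal $z_j=1/(aD_j)$. Equation (\ref{low}) gives $z_j\le K\tau^{-j/4}$ near $n_c$. Equation (\ref{Drec}) then gives
\[
\lambda z_{j+1}-z_j=\frac{1-aJ_jz_j^2}{\lambda-z_j^{-1}+aJ_jz_j}\longrightarrow1 .
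\]
Multiply by $\lambda^j$ and sum. Since $\sum_{j<\mu}\lambda^j$ diverges in the joint limit, the initial terms do not matter, and $\lambda^\mu z_\mu\simeq\sum_{j<\mu}\lambda^j$. This is Eq.~(\ref{cross2}).

For $\zeta<0$ we have $\mu(1-\lambda)\to2|\phi|$ and $\Z(n)/\Z(n_c)=\lambda+O(\mu^{-2})$. The limit in Eq.~(\ref{window}) is then
\[
2|\phi|+\frac{4|\phi|}{e^{2|\phi|}-1}=2|\phi|\coth|\phi|,
\]
as claimed. For $\zeta=0$ it is $2$.

Above $n_c$, put $v_j=a\Z_j-1/2$ and $\alpha^2=-\Delta(n)/4$, so that $\alpha=\frac12\kappa\sqrt{n-n_c}\,[1+O(n-n_c)]$. Equation (\ref{Zrec}) becomes
\begin{equation}
v_{j+1}=v_j+(1+\eta_j)G_j,\qquad G_j=v_j^2+\alpha^2,\qquad \eta_j=-aJ_j/G_j .
\end{equation}
This is the bottleneck of a tangent bifurcation \cite{pm}, with a perturbation that has to be controlled.

Fix a small $\varepsilon$ with $1-4\varepsilon\ge\sqrt\tau$. At $n_c$ we know that $v_j\simeq-1/j$. We can therefore fix $j_0$ such that $-\varepsilon<v_{j_0}<0$ and $v_{j_0}^2>2K_0\tau^{j_0}$ at $n_c$, and by continuity for $n$ slightly above $n_c$. Let $j_1$ be the first later index with $v_j>\varepsilon$. For $j_0\le j<j_1$,
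\[
G_j\ge G_{j_0}\tau^{(j-j_0)/2},\qquad|\eta_j|\le\tau^{(j-j_0)/2}.
\]
Indeed, the first bound implies the second. The second gives $0\le v_{j+1}-v_j\le2G_j$, whence $G_{j+1}\ge(1-4\varepsilon)G_j$, and the induction continues.

Introduce
\[
\Theta(v)=\alpha^{-1}\arctan(v/\alpha)+\tfrac12\ln(v^2+\alpha^2),\qquad\Theta'(v)=\frac{1+v}{v^2+\alpha^2}.
\]
With $h=1+\eta_j$, and using $v_j^2\le G_j$,
\[
\Theta(v_{j+1})-\Theta(v_j)=h\int_0^1\frac{1+v_j+\theta hG_j}{1+2\theta hv_j+\theta^2h^2G_j}\,d\theta=1+O(|\eta_j|+G_j).
\]
The errors have a bounded sum, uniformly in $\alpha$, because $G_j=v_{j+1}-v_j+aJ_j$. Since $\Theta(v_{j_0})=-\pi/(2\alpha)+O(1)$,
\begin{equation}
\Theta(v_j)=j-\frac{\pi}{2\alpha}+O(1),\qquad j_0\le j\le j_1. \label{theta}
\end{equation}
In particular $j_1$ is finite. As $\Theta(v_{j_1})=\pi/(2\alpha)+O(1)$, we get $j_1=\pi/\alpha+O(1)$.

If $\alpha\mu\to\phi\in(0,\pi)$, then $\mu<j_1$ and $\ln G_\mu=O(\ln\mu)$. Equation (\ref{theta}) gives $\mu v_\mu\to-\phi\cot\phi$, which is Eq.~(\ref{window}) for $\zeta>0$.

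After $j_1$, each step increases $v_j$ by at least $\varepsilon^2/2$, and $w_j=a\Z_j$ satisfies $w_j^2\le w_{j+1}\le w_j^2+1$. So $2\le w_{j_2}\le5$ for some $j_2=j_1+O(1)$. From then on $0\le\ln w_{j+1}-2\ln w_j\le1/4$. Hence $2^{-j}\ln w_j$ converges, and its limit is $\asymp2^{-j_2}\asymp2^{-\pi/\alpha}$. This is Eq.~(\ref{ess}), and (III) is proved.

{\it Weak disorder:} From here on the disorder is Gaussian, and constants depend on $b$ only.

We first locate the thresholds. The $L^n$ norm of $y$ is $e^{n\delta}$. If $n\ge1$ and $e^{n\delta}\le y_1$, Minkowski's inequality applied to $X_\mu(0)$ gives
\begin{equation}
\Z(n)^{1/n}\le m_0(e^{n\delta}), \label{mink}
\end{equation}
where $m_0(u)\le b/(2u)$ is the smaller root of $ux^2-bx+b-1$. Thus $\lambda(n)\le2^{1-n}$, while $\lambda_1=2\overline ym/b>2/b$. For $\delta\le\ln y_1/\log_2b$ this gives $\lambda(n)<\lambda_1$ at $n=\ln y_1/\delta>1$. Also $a(n_c)=1/[2\Z(n_c)]<1$. Hence $n_*>1$ and
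\begin{equation}
\ln y_1<n_*\delta<n_c\delta<\ln b. \label{range}
\end{equation}

To see that $n_c\delta$ converges, we use Nelson's inequality \cite{nelson}. It states that the Gaussian noise operator with correlation $c$ is a contraction from $L^n$ to $L^{\tilde n}$ when $1<n\le\tilde n$ and $c^2(\tilde n-1)\le n-1$. Take $c^2=\tilde\delta/\delta<1$. The operator maps each weight $e^{\sqrt{2\delta}\,\omega}$, with $\omega$ standard normal, to $e^{\delta-\tilde\delta}e^{\sqrt{2\tilde\delta}\,\omega}$. Since $X_\mu$ is affine in each weight, with positive coefficients, its image dominates the $X_\mu$ of parameter $\tilde\delta$. So $(n_c-1)\delta$ is nondecreasing as $\delta$ decreases, and the limit $t_b$ exists.

Let $\langle\cdot\rangle_n$ be the average with weight $X^n/\Z(n)$, and put $p=1-q/X\in[0,1]$. The fixed point equation gives
\begin{equation}
\langle p^n\rangle_n=\lambda(n)/2. \label{pn}
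\end{equation}
At $n=n_*$ this exceeds $1/b$, while $p^n\le e^{-\sqrt n}$ for $X\le q\sqrt n$. The event $X>q\sqrt n$ therefore has weight at least $1/b-e^{-\sqrt n}$, and
\[
(\ln\lambda)'(n_*)\ge\langle\ln(X/b)\rangle_{n_*}\ge\frac{\ln n_*}{2b}-K.
\]
By convexity of $\ln\lambda$, $(n_c-n_*)(\ln\lambda)'(n_*)\le-\ln\lambda_1<\ln b$. Thus $n_c-n_*=O(1/|\ln\delta|)$.

The proof of Eq.~(\ref{polylog}) goes through the ratios $x_s=\Z(s)/\Z(s-1)$. They increase with $s$, and $x_1=m>1$. We first relate $x_n$ to $n_c-n$, and then $B(n)$ to $x_n$. We shall use $\langle p\rangle_s=1-q/x_s$ and, from Eq.~(\ref{range}), $1/b\le a(s)/a(s-1)\le b$ for $1\le s\le n_c$. For integer $n$ define the probabilities
\begin{equation}
\pi_{nk}=\binom nk\frac{q^{n-k}a(k)\Z(k)^2}{\Z(n)}=\Big\langle\binom nkp^k(1-p)^{n-k}\Big\rangle_n,\qquad 0\le k\le n. \label{pi}
\end{equation}

Let $2\le s\le n_c$. Equation (\ref{quad}) gives $\Z(s)\le2R(s)$, so $x_s\le2s$. Convexity of $\ln\lambda$, and Jensen's inequality in Eq.~(\ref{pn}), give
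\[
(n_c-s)\ln(x_s/b)\le-\ln\lambda(s)\le-s\ln(1-q/x_s).
\]
So either $x_s\le eb$ or $x_s\le2s/(n_c-s)$. Altogether,
\begin{equation}
x_s\le Kn_c/(1+n_c-s). \label{xup}
\end{equation}
Now let $n\le n_c-2$ be a positive integer, and put $\sigma=1-n/n_c$. Since $\lambda(n_c)=1$, Eq.~(\ref{xup}) gives
\[
-\ln\lambda(n)\le\ln(bx_{n_c})+\sum_{n<k\le n_c}\ln(bx_k)\le Kn_c\,\sigma\ln(e/\sigma).
\]
On the other hand, $\pi_{nn}=\lambda(n)/2$ and
\[
1\ge\pi_{n,n-j}\ge\pi_{nn}\left[\frac{nq}{jbx_n^2}\right]^j.
\]
Choosing $j=\lfloor nq/(ebx_n^2)\rfloor$ gives $nq/(ebx_n^2)\le2-\ln\lambda(n)$. Thus $x_n^{-2}\le K\sigma\ln(e/\sigma)$ when $\sigma\le1/2$. With Eq.~(\ref{xup}) and $x_n>1$, we conclude that
\begin{equation}
1+\ln x_n\asymp1+\ln x_{n+1}\asymp1+\ln(1/\sigma). \label{xsig}
\end{equation}

Put $\rho(n)=mC(n)/[nC(1)\Z(n)]$, so that $\rho(1)=1$. Since $1<m\le\Z(n)^{1/n}\le b$, we have $B(n)/B(1)\asymp\rho(n)$. For small $\delta$, all the integers considered lie below $n_*$. Expanding the $n$th power of Eq.~(\ref{rec}) and inserting $D_\mu(k)\simeq C(k)\lambda_1^\mu$ gives
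\begin{equation}
\rho={\cal T}\rho,\qquad({\cal T}V)(n)=\frac2{\lambda_1}\sum_{k=1}^n\pi_{nk}\,\frac kn\,V(k).
\end{equation}
Here $b-K\delta\le2/\lambda_1<b$. The matrix ${\cal T}$ is triangular and nonnegative, with diagonal $\lambda(n)/\lambda_1<1$ for $n\ge2$. So if $V\ge\rho$ below $n$ and $({\cal T}V)(n)\le V(n)$, then $V(n)\ge\rho(n)$. The same holds with all inequalities reversed. We apply this comparison inductively, writing $\nu=d-1=\log_2b>1$.

For the lower bound, the $n$th row of ${\cal T}$ has sum
\[
\frac2{\lambda_1}\Big(1-\frac q{x_n}\Big)\ge\frac2{\lambda_1}\Big(1-\frac qm\Big)=1,
\]
so $\rho\ge1$. The row sum is also at least $b(1-K/x_n)$, because $x_n\le2n\le K/\delta$. Next, Eq.~(\ref{pi}) gives
\[
\sum_k\pi_{nk}\,\frac kn\,\frac{a(k-1)}{a(k)}\,x_k^{-2}=\frac1{x_n}.
\]
The mean of $x_k^{-2}$ over the normalized row is thus at most $b^2/x_n$. By Jensen's inequality the mean of $u_k=\ln(b^2x_k)$ is at least $u_n/2$. For $V(k)=(1+u_k)^\nu$, convexity then gives
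\[
({\cal T}V)(n)\ge(1-K/x_n)(2+u_n)^\nu\ge V(n)
\]
once $x_n$ exceeds a constant. Using $\rho\ge1$ below that point, we obtain $\rho(n)\ge K^{-1}(1+\ln x_n)^\nu$.

For the upper bound, set $z_b=e^{2\nu}$ and consider first the range $x_{n+1}\le bz_b$. Since $\langle X\rangle_n=x_{n+1}$, Markov's inequality gives $\langle p^{N+1}\rangle_n\le(1-q/z)^{N+1}+bz_b/z$ for every $z>1$. We can thus fix an integer $N$, depending only on $b$, with $b\langle p^{N+1}\rangle_n\le1/2$. Writing $(k)_N$ for the falling factorial, take
\[
V(k)=1+K_1\delta(k-1)+K_2\delta^N(k-1)_N .
\]
By the binomial form of Eq.~(\ref{pi}),
\[
({\cal T}V)(n)\le b\langle p\rangle_n+K_1\delta(n-1)\,b\langle p^2\rangle_n+\tfrac12K_2\delta^N(n-1)_N .
\]
For small $n\delta$, Eq.~(\ref{mink}) gives $1<x_n\le\Z(2n)^{1/n}\le1+Kn\delta$. Also $\langle p^2\rangle_n=1-2q/x_n+q^2/(x_nx_{n-1})$. So there is a $t_0>0$ such that, for $2\le n\le t_0/\delta$,
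\[
b\langle p\rangle_n\le1+K\delta(n-1),\qquad b\langle p^2\rangle_n\le1/2.
\]
Then ${\cal T}V\le V$ there if $K_1=2K$. For $n>t_0/\delta$ and small $\delta$, we have $\delta^N(n-1)_N\ge(t_0/2)^N$ and $n\delta<\ln b$, so ${\cal T}V\le V$ if $K_2$ is large. Hence $\rho\le V\le K$ throughout the range $x_{n+1}\le bz_b$.

Beyond this range put $\xi_k=x_{k+1}/b$. Averaging $X^{n+1}\ge(X-q)X^n$, with $X^n$ expanded in powers of $X-q$, gives
\[
x_{n+1}\ge\sum_k\pi_{nk}\frac{a(k+1)}{a(k)}x_{k+1}^2,\qquad\text{so}\qquad\sum_k\pi_{nk}\,\xi_k^2\le\xi_n .
\]
Let $\Psi(z)=(\ln z)^\nu$ for $z\ge z_b$, continued by its tangent on $[0,z_b]$. This function is positive, increasing and concave. For $V(k)=\Psi(\xi_k^2)$ and $\xi_n>z_b$,
\[
({\cal T}V)(n)\le b\,\Psi(\xi_n)=\Psi(\xi_n^2)=V(n).
\]
So $\rho(n)\le K(1+\ln x_{n+1})^\nu$. The two bounds on $\rho$, with Eq.~(\ref{xsig}), prove Eq.~(\ref{polylog}).

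It remains to derive Eq.~(\ref{slope}). The integer moments of $X$ and $W$ solve triangular systems that are nondegenerate at $\delta=0$, where $X=W=b\hat T=1$. They are therefore analytic in $\delta$ there. For $k\ge1$ write $[Y]_k=\partial_\delta\E(Y-1)^k|_{\delta=0}$. These coefficients add over independent factors. For the weight, $[y]_1=1$, $[y]_2=2$, and the others vanish. The relations
\[
b(X-1)=yX'X''-1,\qquad \E(b\hat T)^j=\frac{\E(yX)^{j+1}}{\E(yX)},\qquad b(W-1)=b\hat TW'-1
\]
give
\[
[X]_k=\frac{[y]_k}{b^k-2},\qquad[yX]_k=(b^k-1)[X]_k,\qquad[W]_k=\frac{[yX]_k+[yX]_{k+1}}{b^k-1}.
\]
Thus $[W]_1=[X]_1+(b+1)[X]_2$ and $[W]_2=[X]_2=2/(b^2-2)$. By Eq.~(\ref{amp}), the coefficient of $\delta$ in $B(n)/B(1)$ is
\[
(n-1)\Big([W]_1+\frac{n-2}2[W]_2-[X]_1-\frac{n-1}2[X]_2\Big)=(n-1)\,\frac{2b+1}{b^2-2}.
\]
This completes the proof of (IV).

{\it Comparison with earlier work:} Why did the numerical data suggest a fractional exponent? For $b=4$, the condition in (IV) is $\delta\le\frac12\ln\frac43$, and it covers every temperature quoted in Ref.~\cite{bm}. At weak disorder the interval $(n_*,n_c)$ is narrow, so integer moments do not resolve it. If $B$ were proportional to $(n_c-n)^{-r}$, then $n_c\ln[B(n+1)/B(n)]$ would tend to $r$ as $\delta\to0$ at fixed $n$. By Eq.~(\ref{slope}), this limit is
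\begin{equation}
r_{\rm eff}=\frac{2b+1}{b^2-2}\;t_b .
\end{equation}
It depends on the lattice and not on the temperature, as was observed. Estimating $t_4$ from the value $n_c=223.53$ at $\delta=0.005$ quoted in Ref.~\cite{bm} gives $r_{\rm eff}\approx\frac9{14}\times1.118\approx0.72$, against the reported $0.71\pm0.02$. This last step compares an initial slope with a fit over a range, and is not part of the proof. The slower growth in Eq.~(\ref{polylog}) is also consistent with the smaller $r$ obtained there from the last few points.

For the critical fixed point of the bond model, Monthus and Garel \cite{mg} argued from the stability of a power law tail that the critical moment is finite and obeys the analogue of $\lambda(n_c)=1$. Result (I) proves this for the high temperature phase of the site model, and determines the singularity. For a single polymer in a random medium on a regular lattice, in contrast, the critical moment is infinite in the weak disorder phase \cite{jl}. Exponential rates of $L^p$ convergence are known for linear recursions on trees \cite{aipr}. Here the multiplier $AX$ contains the limiting variable itself, which leads to the quadratic equation (\ref{quad}) and to the behaviour at $n_c$.

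The scaling variable proposed in Ref.~\cite{bm} was $(n_c-n)L^{\psi/r}$. Equations (\ref{cross1}) and (\ref{window}) replace it by $(n-n_*)\ln L$ at the pole, and by $(n-n_c)\ln^2L$ on both sides of the critical moment. By Eq.~(\ref{ess}), the free energy vanishes faster than any power of $n-n_c$, so the nonuniversal power fitted to it cannot be asymptotic.

In summary, the finite size amplitude has a simple pole where $\lambda(n)$ returns to its value at $n=1$, strictly below the critical moment. For weak Gaussian disorder, the growth leading up to the pole is logarithmic, with exponent $d-1$. When $n_*>1$, the derivation of Eq.~(\ref{amp}) applies unchanged to $f=x^n$ with $n<1$ and to $f=\ln x$. The amplitude is then continuous through $n=0$, and the replica limit gives the correct finite size correction to the quenched free energy. We have not treated $n<1$ in the case $n_*=1$, and we have no closed form for $t_b$.

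\begin{thebibliography}{99}
\bibitem{cdmk} J. Cook and B. Derrida, J. Stat. Phys. {\bf 57}, 89 (1989); E. Medina and M. Kardar, J. Stat. Phys. {\bf 71}, 967 (1993).
\bibitem{bm} S. M. Bhattacharjee and S. Mukherji, Phys. Rev. E {\bf 52}, 4860 (1995); arXiv:cond-mat/9411105.
\bibitem{rev} S. M. Bhattacharjee and S. Mukherji, arXiv:cond-mat/9512068; S. M. Bhattacharjee, arXiv:cond-mat/0505283.
\bibitem{lac} H. Lacoin, Probab. Theory Relat. Fields {\bf 148}, 159 (2010); arXiv:0807.4864.
\bibitem{dhv} B. Derrida, V. Hakim and J. Vannimenus, J. Stat. Phys. {\bf 66}, 1189 (1992); G. Giacomin, H. Lacoin and F. L. Toninelli, arXiv:0711.4649.
\bibitem{mg} C. Monthus and T. Garel, Phys. Rev. E {\bf 77}, 021132 (2008); arXiv:0710.0735.
\bibitem{gl} Y. Guivarc'h, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 26}, 261 (1990); Q. Liu, Stoch. Proc. Appl. {\bf 86}, 263 (2000).
\bibitem{widder} D. V. Widder, {\it The Laplace Transform} (Princeton University Press, 1941), Chap. II, Theorem 5b.
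\bibitem{kesten} H. Kesten, Acta Math. {\bf 131}, 207 (1973); C. M. Goldie, Ann. Appl. Probab. {\bf 1}, 126 (1991).
\bibitem{fo} P. Flajolet and A. Odlyzko, J. Comput. Syst. Sci. {\bf 25}, 171 (1982).
\bibitem{pm} Y. Pomeau and P. Manneville, Commun. Math. Phys. {\bf 74}, 189 (1980). The function $\Theta$ is an approximate Fatou coordinate of the kind used in parabolic dynamics.
\bibitem{nelson} E. Nelson, J. Funct. Anal. {\bf 12}, 211 (1973).
\bibitem{jl} S. Junk and H. Lacoin, arXiv:2405.04335.
\bibitem{aipr} G. Alsmeyer, A. Iksanov, S. Polotsky and U. R\"osler, arXiv:0903.3935.
\end{thebibliography}
\end{document}
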